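# Exact Yang–Mills Saddle Points for High Energy Scattering in Matrix String Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact solutions of the Euclidean field equations of matrix string theory that reduce at high energy to Gross–Mende world-sheets. The construction covers non-degenerate embedded saddles of any genus, and the four string saddle with arbitrary longitudinal momentum transfer. For strings of minimal length we obtain solutions with true asymptotic states. We also compute the first non-abelian correction to the classical action in closed form. It is negative, of order $g_s^2$, and independent of the energy.

## 1 Introduction

Matrix string theory [1] describes type IIA strings by the eigenvalues of the scalar fields of two-dimensional $U(N)$ super Yang–Mills theory. Giddings, Hacquebord and Verlinde [2,3] found a local instanton that smooths the point where two eigenvalues meet. They showed that its asymptotics fit the four string world-sheet precisely at the saddle point of Gross and Mende [4]. They proposed that the pieces can be glued into a global solution, with the action of the world-sheet.

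Wynter [5] built a fluctuation analysis on this proposal, and pointed out that no exact solution with asymptotic states was known. The global solutions studied in [6] obey Hitchin's first order equations, and so does the gluing theorem of [7]. Their world-sheets are holomorphic, which scattering world-sheets are not. Recent work has fixed the coefficient of the string vertex [8] and found further saddles of string loop amplitudes [9]. To our knowledge the gluing problem of [2,3] has remained open.

In this paper we solve it for the full second order equations. We also go beyond the proposal in two respects. We allow any number of strings and any genus, and we determine how the Yang–Mills action differs from that of the world-sheet.

Our general scheme, which is to solve modulo zero modes and then remove the multipliers by symmetry, is standard in geometric analysis. See [10] for a recent gauge theory example. Two difficulties are specific to our problem. The first is the massless abelian gauge field, which we remove by a real truncation. The second is that the four string world-sheet in general crosses itself along lines, where the tachyon of intersecting D-strings [11] appears. We avoid its resonances by an eigenvalue monotonicity argument, an idea taken from [12].

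Section 2 describes the world-sheets and states the results. Section 3 treats a single interaction point. In section 4 we build an approximate solution and evaluate its action, and in section 5 we correct it to an exact one.

## 2 Fixed angle scattering of strings

### 2.1 Light-cone world-sheets

We work on the cylinder $w=\tau+i\sigma$, with $\sigma\sim\sigma+1$ and $|\tau|\le T$. In ten-dimensional notation the Euclidean bosonic action is

$$S=g_s^2Y,\qquad Y=\tfrac14\int\sum_{\mu,\nu}|F_{\mu\nu}|^2,\qquad F_{\mu\nu}=[\nabla_\mu,\nabla_\nu].\tag{2.1}$$

Here $\nabla_\alpha=\partial_\alpha+A_\alpha$ for $\alpha=\tau,\sigma$, and $\nabla_I=i\Phi_I=iX^I/g_s$ for $I=1,\dots,8$. The norm is $|F|^2=\mathrm{tr}\,F^\dagger F$.

A *world-sheet* is a connected $N$-sheeted cover $\Sigma$ of the cylinder with a harmonic map $x:\Sigma\to\mathbb R^8$, smooth up to the boundary. We require the branch points to be simple and to lie over distinct interior points $w_k$. In the coordinate $\zeta=\sqrt{w-w_k}$,

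$$x=x_k+\mathrm{Re}\,(B_k\zeta+C_k\zeta^2+D_k\zeta^3+\cdots),\qquad B_k,C_k,D_k\in\mathbb C^8 .$$

A dot denotes the complex bilinear product. The free action is $S_0=\mathcal D(x)=\frac12\int_\Sigma|dx|^2$.

Choose small disjoint discs $\mathbb D_k$ of radius $4r_0$ around the $w_k$. Let $\chi_k$ be supported in $\mathbb D_k$ and equal to one up to radius $3r_0$. To move the branch points by $m_k$, we pull back the flat metric by $w\mapsto w+\sum m_k\chi_k$. Call the result $h_m$, and put

$$E(m)=\min_{\varphi\in H^1_0(\Sigma)}\mathcal D_{h_m}(x+\varphi).$$

The first variation of $E$ is a constant times $\mathrm{Re}\sum_k m_k\int\partial_{\bar w}\chi_k\sum_{\rm sheets}(\partial_wx)^2$. The sum over sheets is meromorphic, with residue $B_k\cdot B_k/8$ at $w_k$. Hence

$$dE(0)=0\iff B_k\cdot B_k=0\ \text{ for all }k.\tag{2.2}$$

We call $x$ a *regular saddle* if (2.2) holds, all $B_k\neq0$, and the Hessian of $E$ is non-degenerate. We consider two kinds of world-sheet.

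- It is *embedded* if distinct points of $\Sigma$ over the same $w$ have distinct $x$.
- It is *folded* if this fails only over finitely many lines $\sigma=$ const that avoid the $w_k$. Along each such line, the difference $\Delta$ of any two sheets must either never vanish, or vanish identically with $\partial_\sigma\Delta\ne0$.

We seek solutions with $X\approx p\,x$ at fixed $N$, and write

$$\epsilon=g_s/p,\qquad \ell=\epsilon^{2/3}.$$

**Theorem 1.** *Let $x$ be an embedded or folded regular saddle, and let $p/g_s$ be sufficiently large. In the folded case exclude a set of values of $p/g_s$ whose measure in $[t,2t]$ is $O(t^{19/20})$. Then (2.1) has a smooth solution with $X=p\,\mathrm{diag}(x)$ on the boundary, with the following properties.*

*(a) As $\epsilon\to0$, up to gauge, $X/p\to\mathrm{diag}(x)$ in $H^1$ away from the $w_k$. At scale $\ell$ around each $w_k$, the traceless part of the interacting $2\times2$ block converges to the instanton of [2].*

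*(b) The action is*

$$S=p^2S_0-\frac{3\pi}{4}\,g_s^2\sum_k\frac{|B_k\cdot D_k|^2}{|B_k|^4}+O(g_s^2\epsilon^{2/3}).\tag{2.3}$$

Condition (2.2) is also necessary. A smooth solution has a conserved stress tensor $\mathcal T$, so $\int\mathcal T_{\alpha\beta}\partial_\alpha\chi_k=0$. If $\epsilon F$ converges in $L^2$ to the field strength of $\mathrm{diag}(x)$ on the support of $d\chi_k$, this identity becomes $\partial E/\partial m_k=0$.

Regular saddles exist at every genus. Let $x^1+ix^2$ be the square root of a polynomial in $e^{2\pi w}$ with simple zeros, and set the other components to zero. Then $E(m)-E(0)$ is the integral of $2|\partial_{\bar w}(x^1+ix^2)|^2$, plus the free action of the other components. A null vector of the Hessian would give a holomorphic variation that vanishes on the boundary and has a pole, which is impossible. By the implicit function theorem, all nearby boundary values also have embedded regular saddles, in general non-holomorphic.

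### 2.2 Gross–Mende saddle points

Consider $n$ strings of lengths $N_i$ and transverse velocities $v_i$. Put $n_i=N_i$ for incoming and $n_i=-N_i$ for outgoing strings, with $\sum n_i=\sum n_iv_i=\sum n_iv_i^2=0$. As in [2,5], the tree level world-sheet is

$$w=\frac1{2\pi}\sum_i n_i\log(z-z_i),\qquad x=\frac1{2\pi}\sum_in_iv_i\log|z-z_i| .\tag{2.4}$$

We restrict it to $|\tau|\le T$. Its Coulomb energy is

$$\mathcal E=\frac1{2\pi}\sum_{i<j}s_{ij}\log|z_i-z_j|,\qquad s_{ij}=-\tfrac12n_in_j|v_i-v_j|^2 .$$

**Theorem 2.** *Suppose the $z_i$ form a non-degenerate critical point of $\mathcal E$ modulo Möbius transformations. Suppose also that the branch points are simple, with distinct $w_k$ and $B_k\ne0$.*

*(a) For all large $T$, (2.4) is a regular saddle.*

*(b) Suppose in addition that (2.4) is embedded, all $N_i=1$, and the incoming velocities are distinct, as are the outgoing ones. Then for all large $p/g_s$ there is a smooth solution on the infinite cylinder, with the convergence of Theorem 1(a) on compact sets. On the two ends $X-p\,\mathrm{diag}(x)$ has square integrable covariant derivative.*

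We prove (a) here and (b) in section 5.5.

Near $z_i$ we have $x=v_i\tau+c_i+o(1)$, and (2.4) gives $\sum n_iv_i\cdot c_i=2\mathcal E$. By Green's formula,

$$S_0=\tfrac T2\sum N_iv_i^2-\mathcal E+o(1).$$

Define $E_\infty(m)$ by minimizing the change in $\mathcal D$ over the Dirichlet closure of the compactly supported $\varphi$. Since points have zero capacity, this closure is $H^1$ of the sphere modulo constants. The minimizer is (2.4) with displaced punctures. The shift of the $c_i$ adds the boundary term $\sum n_iv_i\cdot\delta c_i=2\,\delta\mathcal E$, so $E_\infty=\mathcal E+$ const.

The $n-2$ positions $w_k$ smoothly determine the $n-3$ moduli and an additive constant in $w$, and conversely. So (2.2) holds, and the Hessian of $E_\infty$ is degenerate only along common translations of the $w_k$.

For finite $T$ we minimize over a smaller space. The Hessian therefore changes by a form $R\ge0$, which tends to zero as $T\to\infty$. For a translation in direction $e$, the minimizer at $T=\infty$ equals $-\partial_ex$ outside the discs. This is not constant on the ends, by unique continuation and $B_k\neq0$. Hence the block $R_{22}$ of $R$ on translations is positive definite.

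Eliminating the translations changes the remaining non-degenerate block by $R_{11}-R_{12}R_{22}^{-1}R_{21}$. This lies between $0$ and $R_{11}$, so it tends to zero. This proves (a).

Embeddedness is easily tested. Suppose the vectors $(n_i,n_iv_i)$ satisfy no linear relation except that their sum vanishes, which is the generic case for $n\le10$. Then $(\tau,x)$ determines all ratios $|z-z_i|/|z-z_j|$. These ratios have no common critical point, so $B_k\ne0$. Two points give the same ratios only if the $z_i$ lie on a circle and the points are mirror images in it. So the world-sheet is embedded unless the punctures lie on a circle.

### 2.3 Kinematic relations for four string scattering

Take $1+2\to3+4$ with zero total transverse momentum. Let $0<\theta<\pi$ be the angle between the transverse momenta of strings 1 and 3, and put $\mathcal N=N_1N_2N_3N_4$. With punctures at $0,1,\lambda,\infty$,

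$$2\pi\mathcal E=s_{13}\log|\lambda|+s_{23}\log|1-\lambda|.$$

This has the non-degenerate critical point

$$\lambda=-\frac{s_{13}}{s_{12}}=\frac{N_1N_4+N_2N_3-2\sqrt{\mathcal N}\cos\theta}{N^2}\in(0,1).$$

The interaction points $z_\pm$ are complex conjugate. Computing the discriminant and the residues of

$$w'=\frac{N_4}{2\pi}\frac{(z-z_+)(z-z_-)}{z(z-1)(z-\lambda)}$$

gives

$$|z_+-z_-|=\frac{2\sqrt{\mathcal N}\sin\theta}{NN_4},\qquad |z_+(z_+-1)(z_+-\lambda)|=\frac{\lambda(1-\lambda)\sqrt{\mathcal N}}{N_4^2}.\tag{2.5}$$

The punctures lie on the real axis, so $x(z)=x(\bar z)$. Sheets cross exactly at the non-real $z$ with $2\sigma\in\mathbb Z$. There $\partial_\sigma\Delta=2\partial_\sigma x\ne0$, because $(\tau,x)$ is an immersion off the real axis.

The derivative $dw(z_+)/d\lambda=N_3/(2\pi(z_+-\lambda))$ is never real. So $\sigma(z_+)$ is strictly monotonic, and it is bounded. Except for finitely many angles we thus have $2\sigma(z_+)\notin\mathbb Z$, and the saddle is folded or embedded. If all $N_i=1$, the real axis already covers both lines twice, and the saddle is embedded at every angle.

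To evaluate (2.3), write $B\propto\mathbf n=e_1-ie_2$ at $z_+$, with $e_1,e_2$ an orthonormal basis of the scattering plane. Consider $g_+=2\bar{\mathbf n}\cdot\partial_wx$ and $g_-=2\mathbf n\cdot\partial_wx$. These are rational functions of the form const $+\,r_\pm/(z-z_\pm)$, and reflection gives $|r_+|=|r_-|$. Near $z_+$,

$$g_+\approx\frac{\bar{\mathbf n}\cdot B}{2\zeta},\qquad g_-\approx\mathbf n\cdot C+\tfrac32\,\mathbf n\cdot D\,\zeta,\qquad\zeta^2\approx\tfrac12w''(z_+)(z-z_+)^2 .$$

Comparing coefficients and using (2.5), we find

$$\frac{|B\cdot D|}{|B|^2}=\frac{|\mathbf n\cdot D|}{|\bar{\mathbf n}\cdot B|}=\frac{2}{3|w''(z_+)||z_+-z_-|^2}=\frac{\pi\lambda(1-\lambda)N^3}{6\mathcal N\sin^3\theta}.$$

The two interaction points contribute equally. For the process of [2,3], with arbitrary $N_i$, Theorem 1 therefore gives an exact solution with

$$S=p^2S_0-\frac{\pi^3g_s^2}{24}\,\frac{\lambda^2(1-\lambda)^2N^6}{(N_1N_2N_3N_4)^2\sin^6\theta}+O(g_s^2\epsilon^{2/3}).\tag{2.6}$$

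For $N_i=1$ the correction is $-\pi^3g_s^2/(6\sin^2\theta)$.

## 3 Matrix string interactions

### 3.1 A real truncation

We take $A_\alpha$ real antisymmetric and $\Phi_I$ real symmetric, on a real vector bundle of rank $N$. The field equations have the same reality properties as the fields. A critical point in this class therefore solves the full $U(N)$ equations. In this class the gauge field has no diagonal part, so all its components are massive where the sheets are separated.

For a perturbation $a_\mu$ of a background, put $\|a\|^2=\int\sum|\nabla_\mu a_\nu|^2$. After adding the gauge fixing term $\frac12\int|\nabla_\mu a_\mu|^2$, the Hessian of $Y$ is

$$Q(a)=\|a\|^2+2\int\langle F_{\mu\nu},[a_\mu,a_\nu]\rangle .\tag{3.1}$$

### 3.2 SYM solution near an interaction point

A non-zero null vector can be written $B=b\,\mathbf n$, with $\mathbf n=e_1-ie_2$ and $b=|B|/\sqrt2$. In this section we use the coordinate $y=(w-w_k)/\ell$, with $r=|y|$ and $\zeta=\sqrt y$, and we multiply all fields by $\ell$. This removes $\epsilon$ from the problem. We write $\nabla,\bar\nabla$ for the covariant $y$ and $\bar y$ derivatives.

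After a constant gauge rotation, the instanton of [2] reads

$$Z=\Phi_1+i\Phi_2=b\,\Theta,\qquad\Theta=\zeta(\tau_3\cosh\alpha+i\tau_1\sinh\alpha),\qquad A_{\bar y}=-\tfrac12\partial_{\bar y}\alpha\;\tau_2 .\tag{3.2}$$

It solves $\bar\nabla Z=0$ and $F_{\tau\sigma}+F_{12}=0$ provided

$$(r\alpha')'=2b^2r^2\sinh2\alpha .\tag{3.3}$$

We use the known solution of (3.3) for which $\alpha+\frac12\log r$ is smooth on the plane and $\alpha=O(e^{-cr^{3/2}})$ at infinity, together with its derivatives ([13]; see [7], section 3). Rotating the frame by one quarter of $\arg y$ makes (3.2) smooth and single-valued. The matrix $Z$ vanishes nowhere, and $|Z|^2=2b^2r\cosh2\alpha$.

Multiplying (3.3) by $r\alpha'$ and integrating by parts gives the sum rule

$$\int_0^\infty r^2(\cosh2\alpha-1)\,dr=\frac1{24b^2}.\tag{3.4}$$

### 3.3 Zero modes of the instanton

For traceless real perturbations put $u=a_{\bar y}$ and $\psi=\delta Z$. Then $u$ is a complex multiple of $\tau_2$, and $\psi$ is symmetric. The Bogomolny decomposition of $Y$ gives, for compact support,

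$$Q^\circ(a)=\int\big|4\nabla u+[\psi,Z^\dagger]\big|^2+4\big|\bar\nabla\psi+[u,Z]\big|^2+\sum_{I\ge3}\sum_\mu|\nabla_\mu a_I|^2 .\tag{3.5}$$

Fix a bump function $\chi_0$ of integral one, supported in $r<1$. Define

$$L(a)=\int\chi_0\,\mathrm{tr}(Z\psi)\,d^2y .$$

The translation modes found in [5] have $\psi=c\nabla Z$, and so $L=c\,b^2$. We now show that the real sector has no other zero modes.

**Lemma 1.** *Suppose $\|a\|$ and $\int|a|^2(1+r)^{-2}$ are finite and $L(a)=0$. If $Q^\circ(a,a')=0$ for all compactly supported $a'$ with $L(a')=0$, then $a=0$.*

*Proof.* Take $a'=\chi^2a$, with $\chi$ a cutoff at a large radius. Then $Q^\circ(\chi a)=\int|d\chi|^2|a|^2\to0$, so each square in (3.5) vanishes. For $I\ge3$, $|a_I|$ is then constant, and hence zero.

The second square shows that $q=\mathrm{tr}(Z\psi)$ is entire. Since $\int|q|^2(1+r)^{-3}<\infty$, it is constant, and $L(a)=0$ gives $q=0$.

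The traceless symmetric matrices orthogonal to $Z$ are the multiples of $[\tau_2,Z]$. So $\psi=h[\tau_2,Z]$ for a smooth function $h$ with $|h|\le C|\psi|$. The second square now gives $u=-\partial_{\bar y}h\,\tau_2$, and the first becomes

$$(-4\partial_y\partial_{\bar y}+2|Z|^2)\,h=0.$$

Testing with $\chi^2\bar h$ shows that $h=0$. ∎

### 3.4 Response of the instanton

The term $D\zeta^3$ of the world-sheet deforms the instanton. We call a field *negligible* if it decays faster than every exponential in $r$, together with its derivatives.

**Lemma 2.** *The linearized field equations around (3.2) have a smooth real solution which, up to negligible terms, is $\delta A=0$ and*

$$\delta\Phi=\mathrm{Re}(D\zeta^3+P\zeta^{-3})\,\tau_3,\qquad D\cdot P=\frac{|B\cdot D|^2}{4|B|^4}.$$

*Proof.* For $I\ge3$ the linearized operator is $4\nabla\bar\nabla-\mathrm{ad}Z^\dagger\,\mathrm{ad}Z$. It annihilates $y\Theta$, so we take $\delta\Phi_I=\mathrm{Re}(D^Iy\Theta)$, with the real part taken entrywise.

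In the plane of $B$ put $D_+=\bar{\mathbf n}\cdot D/2$, $D_-=\mathbf n\cdot D/2$ and $c=3\bar D_-/2b$. We will solve

$$\bar\nabla\psi+[u,Z]=cZ^\dagger,\qquad4\nabla u+[\psi,Z^\dagger]=0.\tag{3.6}$$

These equations imply the linearized field equations. Indeed, by (3.5), $Q^\circ(a,a')=4\,\mathrm{Re}\,\bar c\int\partial_{\bar y}\mathrm{tr}(Z\psi')=0$. The second equation also contains the gauge condition.

Start from the smooth field

$$\psi_0=\frac{qZ^\dagger}{|Z|^2},\qquad q=2bD_+y^2+\frac{2c}{y}\int_0^r|Z|^2r'dr' .$$

Since $\partial_{\bar y}q=c|Z|^2$, the matrix $cZ^\dagger-\bar\nabla\psi_0$ is orthogonal to $Z$. It therefore equals $[u_0,Z]$ for a unique smooth $u_0\propto\tau_2$, and $u_0$ is negligible.

Now add $(-\partial_{\bar y}h\,\tau_2,\ h[\tau_2,Z])$ to $(u_0,\psi_0)$. This preserves the first equation of (3.6). The second becomes

$$(-4\partial_y\partial_{\bar y}+2|Z|^2)\,h\,\tau_2=-4\nabla u_0.$$

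The potential is positive and tends to infinity. So this equation is solvable, and $h$ is negligible by the maximum principle.

Finally, (3.4) gives, up to negligible terms,

$$\psi=\Big(D_+\zeta^3+\bar D_-\bar\zeta^3+\frac{\bar D_-}{8b^2}\zeta^{-3}\Big)\tau_3 .$$

Thus $P=\bar D_-\mathbf n/8b^2$. Since $D_-=B\cdot D/2b$, the formula for $D\cdot P$ follows. ∎

## 4 High energy scattering of matrix strings

### 4.1 The approximate solution

Remove the ramification points from $\Sigma$, and choose a flat real line bundle with holonomy $-1$ around each of them. It exists because $\Sigma$ has a boundary. Its direct image is a flat real bundle of rank $N$, on which $\Phi=\mathrm{diag}(x)/\epsilon$ solves the field equations. The monodromy around $w_k$ is a rotation by $\pi/2$ in the interacting block. This is the monodromy of the frame used in (3.2), so the instanton extends the bundle over $w_k$.

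In $\mathbb D_k$ we change only the traceless part of that block. Write the odd part of $x$ as $\mathrm{Re}(\zeta f(w-w_k))$, with $f$ holomorphic, $f(0)=B$ and $f'(0)=D$.

In the rescaled variables define a family $\mathcal A(s)$, for $0\le s\le\ell$, as follows. Take the gauge field of (3.2) and $\Phi=\mathrm{Re}(f(sy)\Theta)$. Then add $s$ times the difference between the solution of Lemma 2 and $\mathrm{Re}(Dy\Theta)$.

Up to negligible terms, uniformly in $s$, $\mathcal A(s)$ is the abelian solution with eigenvalues

$$\xi=\mathrm{Re}\big(\zeta f(sy)+sP\zeta^{-3}\big).$$

It also solves the field equations to first order in $s$. Taylor's theorem then gives

$$|\nabla_\mu F_{\mu\nu}|\le Cs^2e^{-r}.\tag{4.1}$$

We use $\mathcal A(\ell)$ for $|w-w_k|\le r_0$. Between radii $r_0$ and $2r_0$ we interpolate to $\mathrm{diag}(x)/\epsilon$ with a cutoff $\hat\chi_k$. Call the resulting global field $\mathcal A$. For $|w-w_k|\geq r_0$ it agrees, up to $O(e^{-c/\ell})$, with $\mathrm{diag}(\tilde x)/\epsilon$, where

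$$\tilde x=x+\epsilon^2\sum_k\hat\chi_k\,\mathrm{Re}(P_k\zeta^{-3}),\qquad\zeta=\sqrt{w-w_k}.$$

In the interpolation region the field equations fail by $O(\epsilon)$.

### 4.2 Evaluation of the classical action

Let $Y(s)$ be the action of $\mathcal A(s)$ on the disc $r\le r_0/\ell$. Boundary integrals below run over both sheets, and we drop terms of order $e^{-c/\ell}$.

The Bogomolny identity gives $Y(0)=\frac12\oint\xi\cdot\partial_r\xi$. By (4.1),

$$Y'(s)=\oint\partial_r\xi\cdot\partial_s\xi+O(s^2).$$

The Wronskian $\oint(\xi\cdot\partial_r\partial_s\xi-\partial_s\xi\cdot\partial_r\xi)$ pairs only $\zeta^j$ with $\zeta^{-j}$. Its two terms containing $D\cdot P$ cancel, so it vanishes. Integrating over $s$ we obtain

$$Y(\ell)=\tfrac12\oint\xi\cdot\partial_r\xi+O(\ell^3).$$

Undoing the rescaling multiplies this by $\ell^{-2}$. We add the remaining abelian contributions and integrate by parts. The inner boundary terms cancel, leaving

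$$\epsilon^2Y(\mathcal A)=S_0-\tfrac12\int\tilde x\cdot\nabla^2\tilde x+O(\epsilon^2\ell),$$

where the integral runs over the interpolation regions. Green's formula in the $\zeta$-plane gives

$$\int x\cdot\nabla^2\big(\hat\chi\,\mathrm{Re}(P\zeta^{-3})\big)=6\pi\,\mathrm{Re}(D\cdot P).$$

With Lemma 2 we conclude that

$$Y(\mathcal A)=\frac{S_0}{\epsilon^2}-\frac{3\pi}4\sum_k\frac{|B_k\cdot D_k|^2}{|B_k|^4}+O(\ell).\tag{4.2}$$

## 5 Fluctuation analysis

### 5.1 Basic estimates

Let $\mathcal H$ be the space of real perturbations of $\mathcal A$ with norm $\|a\|$, in which all components except $a_\tau$ vanish at $\tau=\pm T$. The integration by parts behind (3.1) then has no boundary term. We write $\lesssim$ for inequalities with constants independent of $\epsilon$.

We distinguish three parts of a perturbation.

- In $\mathbb D_k$, $a^c$ is the traceless part of the interacting block.
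- Outside the cores $|y|<1$, $a^o$ is the off-diagonal part in the frame of sheets. Inside a core, $a^o$ is $a^c$ together with the off-diagonal entries outside the block.
- For a folded saddle, $a^\times$ consists of the entries that join two crossing sheets, on strips of half-width $d$ around the crossing lines. The strips are chosen well away from the discs. For an embedded saddle $a^\times=0$.

Put $\rho=\ell+|w-w_k|$ in $\mathbb D_k$ and $\rho=1$ elsewhere. For every finite $q$,

$$\int\frac{\rho}{\epsilon^2}|a^o-a^\times|^2+\frac1\epsilon\int|a^\times|^2+\sum_k\int_{\mathbb D_k}\frac{|a^c|^2}{\rho^2}+\|a\|_{L^q}^2\lesssim\|a\|^2.\tag{5.1}$$

To prove this, first work outside $|y|\le R_0$, with $R_0$ large and fixed. In an abelian background an off-diagonal entry has mass $|\Delta|/\epsilon$, which gives the first term. The harmonic oscillator inequality in $\sigma$ gives the second. The diagonal part of $a^c$ is antiperiodic around $w_k$, so its angular derivative gives the third. For large $R_0$ the negligible difference between $\mathcal A$ and an abelian background can be absorbed.

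Inside $|y|\le R_0$, the entries outside the block have mass at least $c/\epsilon$. For $a^c$ we use $|d|a^c||\le|\nabla a^c|$ and the Poincaré inequality on $|y|\le2R_0$. The $L^q$ bound follows from Sobolev's inequality, the boundary conditions, and $a_\tau=a_\tau^o$.

In particular $\|a^o\|_{L^2}\lesssim\epsilon^{1/2}\|a\|$. Every non-zero commutator contains a factor $a^o$ or $a'^o$. Hölder's inequality gives $\||a|\,|a'^o|\|_{L^2}\le\|a\|_{L^{22}}\|a'^o\|_{L^{22}}^{1/10}\|a'^o\|_{L^2}^{9/10}$, and so

$$\|[a,a']\|_{L^2}\lesssim\epsilon^{9/20}\|a\|\,\|a'\|.\tag{5.2}$$

Outside the cores, $F$ is the sum of a diagonal part of size $\epsilon^{-1}\rho^{-1/2}$ and a part of size $\ell^{-2}e^{-|y|}$ in the traceless block. The diagonal part couples only to $a^o$. So (5.1) gives, for every fixed $R\geq1$,

$$\Big|\int\langle F_{\mu\nu},[a_\mu,a_\nu]\rangle\Big|\lesssim C_R\sum_k\int_{|y|<R}|a^c|^2d^2y+(R^{-3/2}+\ell)\|a\|^2+\frac1\epsilon\int|a^\times|^2.\tag{5.3}$$

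Finally, (4.1) and (5.1) give

$$|dY(\mathcal A)\,a|\lesssim\ell\,\|a\|.\tag{5.4}$$

### 5.2 Crossing strings

Put $t=1/\epsilon$ and measure $\sigma$ from a crossing line. Each entry of $a^\times$ decouples in $Q$. It is a real ten-vector, with quadratic form proportional to

$$\int|\partial a|^2+t^2|\Delta|^2|a|^2+t\,a\cdot Ua,\qquad a\cdot Ua=4\,a_\alpha\,\partial_\alpha\Delta^I\,a_I .$$

On the line, $U$ equals a matrix $U_0(\tau)$ with simple eigenvalues $\pm2\omega$ and all others zero. Here $\omega(\tau)=|\partial_\sigma\Delta|\ge\omega_0>0$.

Extend the form to all real $\sigma$, interpolating to $\omega^2\sigma^2$ and $U_0$ between $|\sigma|=d$ and $2d$. Set $\eta=t^{1/2}\sigma$ and divide by $t$. The corresponding operator is

$$\mathcal P_t=-t^{-1}\partial_\tau^2-\partial_\eta^2+V_t,\qquad|V_t-\omega^2\eta^2-U_0|+|t\partial_tV_t|\le Cd\,(1+\eta^2),$$

with $C$ independent of $d$ and $t$.

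**Lemma 3.** *Fix $d$ small. Outside a set of $t$ whose measure in $[t_0,2t_0]$ is $O(t_0^{19/20})$, the spectrum of $\mathcal P_t$ has distance at least $c\,t^{-11/20}$ from zero.*

*Proof.* The oscillator $-\partial_\eta^2+\omega^2\eta^2+U_0$ has one eigenvalue $-\omega$, the tachyon of [11]. All its other eigenvalues are at least $\omega$. Let $\Pi(\tau)$ project onto the tachyon. It is smooth in $\tau$ and independent of $t$. It does not involve $a_\tau$, so it respects the boundary conditions.

Let $a$ be a normalized eigenfunction of $\mathcal P_t$ with eigenvalue $|e|\le\omega_0/4$. In this proof all norms are $L^2$ norms. The quadratic form bounds $t^{-1/2}\|\partial_\tau a\|$, $\|\partial_\eta a\|$ and $\|\eta a\|$. Testing the eigenvalue equation with $(1-2\Pi)a$ gives

$$\omega_0\le|e|+t^{-1}\|\partial_\tau a\|^2+C(d+t^{-1/2}).$$

The ordered eigenvalues are locally Lipschitz in $t$. By the Feynman–Hellmann formula, for large $t$ and almost everywhere in the window $|e|\le\omega_0/4$,

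$$t\,\frac{de}{dt}\le-t^{-1}\|\partial_\tau a\|^2+Cd\le-\frac{\omega_0}2 .$$

So each eigenvalue crosses the window at most once. Within $[t_0,2t_0]$ it satisfies $|e|<t_0^{-11/20}$ on a set of measure $O(t_0^{9/20})$.

On this range $\mathcal P_t\ge-(2t_0)^{-1}\partial_\tau^2-\partial_\eta^2+c\eta^2-C$. By min–max, only $O(t_0^{1/2})$ eigenvalues can enter the window. The product of the two bounds is $O(t_0^{19/20})$. ∎

From now on we exclude these values of $t$ for every crossing pair. The form of $\mathcal P_t$ differs from the squared energy norm by a term bounded in $L^2$. By the spectral theorem, its inverse is therefore $O(\epsilon^{-11/20})$ in the energy norm as well.

### 5.3 Inverting the Hessian

We let the interaction points move by $m=\epsilon\hat m$, and consider

$$J(a,\hat m)=Y_{h_{\epsilon\hat m}}(\mathcal A+a)+\tfrac12\int|\nabla_\mu a_\mu|^2 .$$

The last term uses the flat metric and the background $\mathcal A$. We restrict $a$ by the constraints $L_k(a)=0$, where $L_k$ is the functional of section 3.3 at $w_k$.

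The metric varies only where $\mathcal A$ is exactly $\mathrm{diag}(x)/\epsilon$. There, to first order in $a$, the action is $\epsilon^{-2}\mathcal D_{h_{\epsilon\hat m}}(x+\epsilon\varphi)$. Here $\varphi$ is the diagonal part of $\delta\Phi$, viewed as a function on $\Sigma$. This has three consequences.

1. By (2.2), $\partial_{\hat m}J(0)=0$. With (5.4) this gives $\|dJ(0)\|\lesssim\ell$.
2. The Hessian of $J$ at zero is $H=Q(a)+H_1(\varphi,\hat m)$, where $H_1$ is independent of $\epsilon$ and vanishes for $\hat m=0$. The form $H_0=\int|d\varphi|^2+H_1$ is the Hessian of $\mathcal D_{h_m}(x+\varphi)$. Eliminating $\varphi$ gives the Hessian of $E$, so $H_0$ has no kernel.
3. Each derivative with respect to $\hat m$ brings a factor $\epsilon$. With (5.1) and (5.2), all third derivatives of $J$ are $O(\epsilon^{9/20})$ on the unit ball.

**Lemma 4.** *On the constrained space, $\|H^{-1}\|\lesssim\epsilon^{-11/20}$.*

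*Proof.* Since $H$ is symmetric, a lower bound suffices. Suppose there were a sequence $\epsilon\to0$ and unit vectors $(a,\hat m)$ with $\|H(a,\hat m)\|=o(\epsilon^{11/20})$. We pass to subsequences freely.

*Bulk.* Away from the $w_k$, $\varphi$ converges weakly to a function of finite Dirichlet energy. Points have zero capacity, so the limit lies in $H_0^1(\Sigma)$. Test with variations of $\hat m$, and with diagonal fields that vanish near the $w_k$. The latter are dense in $H^1_0(\Sigma)$, so the limit of $(\varphi,\hat m)$ lies in the kernel of $H_0$. Hence $\hat m\to0$ and $H_1\to0$.

*Cores.* As a function of $y$, $a^c$ converges weakly on compact sets. By (5.1) its limit satisfies the hypotheses of Lemma 1, so it vanishes. Rellich's theorem then gives $\int_{|y|<R}|a^c|^2d^2y\to0$ for every $R$.

*Lines.* Let $\chi(\sigma)$ be supported in $|\sigma|<d$ and equal to one for $|\sigma|\le d/2$. Where $\chi\neq1$ the mass is at least $c/\epsilon$. So commuting $\chi$ through $Q$ costs $O(\epsilon)$, and Lemma 3 gives

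$$\|\chi a^\times\|\lesssim\epsilon^{-11/20}\big(\|H(a,\hat m)\|+\epsilon\big)\to0 .$$

It follows that $\epsilon^{-1}\int|a^\times|^2\to0$.

Now let $\epsilon\to0$ and then $R\to\infty$ in (5.3). The curvature term of $Q$ tends to zero. The quadratic form $H$ on our unit vectors therefore tends to $\lim\|a\|^2=1$, a contradiction. ∎

### 5.4 The exact solution

Write $\mathbf v=(a,\hat m)$ and consider the map $\mathbf v\mapsto\mathbf v-H^{-1}dJ(\mathbf v)$. On a ball of radius $C\epsilon^{-11/20}\ell=C\epsilon^{7/60}$, its Lipschitz constant is of order

$$\epsilon^{-11/20}\,\epsilon^{9/20}\,\epsilon^{7/60}=\epsilon^{1/60}.$$

For small $\epsilon$ it is thus a contraction of this ball. We obtain a constrained critical point with

$$\|a\|+|\hat m|\lesssim\epsilon^{7/60},\qquad J(a,\hat m)=Y(\mathcal A)+o(\ell).\tag{5.5}$$

It remains to remove the gauge fixing term and the constraints. The critical point solves a subcritical semilinear elliptic system with Dirichlet and Neumann conditions, so it is smooth. The natural boundary condition for $a_\tau$ says that $G=\nabla_\mu a_\mu$ vanishes at $\tau=\pm T$. There are multipliers $\Lambda_k\in\mathbb C$ such that, for all $a'\in\mathcal H$,

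$$dY_h(\mathcal A+a)\,a'-\int\langle\nabla_\mu G,a'_\mu\rangle=\mathrm{Re}\sum_k\bar\Lambda_kL_k(a').\tag{5.6}$$

*Gauge invariance.* Take $a'_\mu=\nabla_\mu G+[a_\mu,G]$. The first term of (5.6) vanishes. The estimates of section 5.1 apply to $G$, which is antisymmetric, so the second term is $-(1+o(1))\|G\|^2$.

On the right, the integrand of $L_k$ is $\chi_0\,\mathrm{tr}([Z,Z_{\rm tot}]G)$. Here $Z_{\rm tot}$ is the field $\Phi_1+i\Phi_2$ of $\mathcal A+a$. Its leading part $\ell^{-1}Z$ commutes with $Z$, so $[Z,Z_{\rm tot}]=O(1+|a^o|)$. Thus $|L_k(a')|\lesssim\|G\|$, and

$$\|G\|\lesssim|\Lambda|.\tag{5.7}$$

*Diffeomorphism invariance.* Let $V$ be the vector field that generates a change of $m_k$ in a unit direction $c\in\mathbb C$. It equals $c$ near $w_k$. Take $a'_\nu=V^\alpha F_{\alpha\nu}(\mathcal A+a)$. By invariance, the first term of (5.6) is minus the corresponding derivative of $Y$ with respect to $m$, which vanishes.

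The background has $\|F\|_{L^2}\lesssim\epsilon^{-1}$, and the change in $F$ is bounded in $L^2$ by (5.2). So the second term is $O(\epsilon^{-1}\|G\|)$. On the right,

$$L_k(a')=\ell^{-2}\big(c\,b_k^2+O(\ell)\big),$$

and the other $L$'s vanish. Choosing $c$ along $\Lambda_k$ and using (5.7), we find

$$|\Lambda_k|\lesssim\ell^2\epsilon^{-1}|\Lambda|=\ell^{1/2}|\Lambda|.\tag{5.8}$$

Hence $\Lambda=0$, and then $G=0$.

So $\mathcal A+a$ solves the field equations in the metric $h_{\epsilon\hat m}$. Pushing it forward by $w\mapsto w+\epsilon\sum\hat m_k\chi_k$ gives a solution on the flat cylinder with the same boundary values. The displacement is $o(\ell)$. Part (a) of Theorem 1 now follows from (5.5), and part (b) from (4.2) and (5.5). ∎

### 5.5 Asymptotic states

We now prove Theorem 2(b). The argument above needs three changes.

*The function space.* Let $\mathcal H$ be the completion of the compactly supported perturbations, modulo constant multiples of the identity in $\Phi$. Define $J$ by subtracting the background action and extending by continuity.

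On the ends all off-diagonal masses are at least $c(1+|\tau|)/\epsilon$. On a unit cell at time $\tau$ we therefore have

$$\|a\|_{L^4}\lesssim(1+|\tau|)^{1/2}\|a\|,\qquad\|a'^o\|_{L^4}\lesssim\Big(\frac{\epsilon}{1+|\tau|}\Big)^{1/2}\|a'\|_{\rm cell}.$$

Summing over cells shows that (5.2) still holds. So do (5.3) and (5.4). The $L^q$ bound in (5.1) is now needed only on compact sets.

*Overall translations.* We fix $\hat m_1=0$. By section 2.2, $H_0$ then has no kernel, so Lemma 4 and the contraction argument apply. To derive (5.7), replace the gauge parameter $G$ by $\chi(\tau/R)^2G$ and let $R\to\infty$. The error tends to zero because $G\in L^2$. As before, (5.8) follows for $k\ne1$.

*The last multiplier.* Let $V$ be a constant translation of the flat cylinder, multiplied by $\chi(\tau/R)$ and pulled back. The first term of (5.6) is then the integral of the stress tensor against $d\chi$.

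Its background part is the difference of the fluxes through the two ends. This is a sum of residues $B_k\cdot B_k$, so it vanishes. The remainder is $O(\epsilon^{-1}R^{-1/2})$, because the change in $F$ lies in $L^2$.

On the ends $\nabla G$ is off-diagonal while the background $F$ is diagonal. So the second term of (5.6) remains $O(\epsilon^{-1}\|G\|)$, uniformly in $R$. Letting $R\to\infty$ gives $|\sum_k\Lambda_kb_k^2|\lesssim\ell^{1/2}|\Lambda|$. Together with (5.8) for $k\neq1$, this forces $\Lambda=0$ and $G=0$.

The stated behaviour on the ends follows from $\|a\|<\infty$. ∎

## 6 Discussion and conclusions

We have shown that the matching condition of [2,3] is necessary for a world-sheet to lift to a Yang–Mills solution, and that it is sufficient for regular embedded or folded saddles. For four strings of unit length this gives an exact $U(2)$ scattering solution on the infinite cylinder, at every angle $0<\theta<\pi$ and all sufficiently high energies.

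The Yang–Mills action agrees with the world-sheet action at order $p^2$, but the difference does not vanish at high energy. At fixed $g_s$ the term (2.3) is of order $p^0$, so it enters a semi-classical amplitude as a finite factor. It vanishes for holomorphic world-sheets. For four strings it is not Lorentz invariant, and (2.6) shows that it falls off as $1/N^2$ at fixed momentum fractions.

The range of validity is as follows.

- The results are classical. As in [2,3,5], they concern real Euclidean fields of the form (2.4). We have not addressed the continuation to Lorentzian signature, quantum corrections, or which saddle dominates.
- We take $p/g_s\to\infty$ at fixed $N$ and $T$, and the estimates are not uniform in either. Long strings are treated only on finite cylinders, because their off-diagonal masses tend to zero as $|\tau|\to\infty$.
- For folded saddles we exclude a set of energies of density zero. We do not know whether solutions exist there.
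- The $\mathbb Z_N$ curves of [4] have coincident sheets and are not covered by Theorem 1.
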